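\documentclass[12pt]{amsart}
\usepackage{amssymb,times}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\DM}{\operatorname{DM}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\aj}{\operatorname{aj}}
\newcommand{\eff}{{\operatorname{eff}}}
\newcommand{\gm}{{\operatorname{gm}}}
\newcommand{\num}{{\operatorname{num}}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\mK}{\mathsf{K}}
\newcommand{\mU}{\mathsf{U}}
\newcommand{\mV}{\mathsf{V}}
\newcommand{\mW}{\mathsf{W}}
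\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\by}[1]{\overset{#1}{\longrightarrow}}
\renewcommand{\phi}{\varphi}

\newtheorem{Th}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcounter{spec}
\newenvironment{thlist}{\begin{list}{\rm{(\roman{spec})}}%
{\usecounter{spec}\labelwidth=20pt\itemindent=0pt\labelsep=10pt}}%
{\end{list}}
\numberwithin{equation}{subsection}
\begin{document}

\title[The full faithfulness conjectures over number fields]{The full faithfulness conjectures over number fields and their reduction modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

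\begin{abstract}
We extend Kahn's effectivity criterion from finite fields to number fields, where it is equivalent to the conjectures of Tate and Bloch--Kato. We deduce that these conjectures over $\Q$, for one prime $l$, imply the $l$-adic Tate conjecture for all smooth projective varieties over finite fields of characteristic $\ne l$.
\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

Over a finite field, the main conjectures on algebraic cycles amount to one property of one motive. Let $\Omega_l$ be the right adjoint of the $l$-adic realisation of \'etale motives. Kahn proved in \cite[Th.~1]{kahn} that $\Gamma=\Omega_l(\Z_l)$ is effective if and only if Tate's conjecture on the poles of zeta functions and Beilinson's conjecture on rational and numerical equivalence both hold. He raised the problem of an analogue in characteristic $0$, and expected that a single $l$-adic cohomology would not suffice there. We show that it does, and that the statement in characteristic $0$ implies a large part of the one in characteristic $p$.

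Let $k$ be a finite field or a number field, and let $l$ be a prime invertible in $k$. Let $\sG$ be the category of $l$-adic Galois representations of $k$ whose simple subquotients come from geometry. If $k$ is a number field, we also require them to be unramified almost everywhere and de Rham above $l$. There is a realisation functor
\[R:\DM(k,\Q_l)\to \Ind D^b(\sG),\]
with a right adjoint $\Omega$. Put
\[\Gamma_g=\Omega(\Q_l).\]
If $k$ is finite, this is $\Gamma\otimes\Q$, which is effective if and only if $\Gamma$ is.

\begin{Th}[see \S\ref{s.proof1}]\label{T1} The following are equivalent:
\begin{thlist}
\item All smooth projective $k$-varieties satisfy the conjectures of Tate and Beilinson if $k$ is finite, of Tate and Bloch--Kato if $k$ is a number field.
\item $\Gamma_g\in \DM^\eff(k,\Q_l)$.
\end{thlist}
If $k$ is a number field, they are also equivalent to:
\begin{thlist}
\item[\rm (iii)] $R:\DM_\gm(k,\Q_l)\to D^b(\sG)$ is an equivalence of categories.
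\end{thlist}
\end{Th}

The finite case is Kahn's theorem. The Bloch--Kato conjecture is the one identifying motivic cohomology with Selmer groups, in all degrees and twists (Conjecture \ref{cBK}). Neither of the two local conditions on $\sG$ can be dropped. In particular $\Gamma$ itself is not effective over a number field (Remark \ref{r.sharp}).

\begin{Th}[see \S\ref{s.proof2}]\label{T2} Suppose that the conditions of Theorem \ref{T1} hold for some number field. Let $\F$ be a finite field of characteristic $\ne l$.\\
a) For every smooth projective $\F$-variety $X$ and every $n$, the cycle map $CH^n(X)\otimes\Q_l\to H^{2n}(\bar X,\Q_l(n))^{G_\F}$ is surjective.\\
b) The conditions of Theorem \ref{T1} hold for $\F$ if and only if Frobenius acts semi-simply on the $l$-adic cohomology of all smooth projective $\F$-varieties.
\end{Th}

No lifting of $X$ to characteristic $0$ is assumed. One would like to remove semi-simplicity from b), so that the case $k=\Q$ of the conjectures would imply all the others. We have not been able to do this (see \S\ref{s.missing}). Both theorems are implications between conjectures, and we prove no new case of the conjectures themselves.

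\subsection*{Notation} From now on motives have coefficients in $\Q_l$, which we drop from the notation. The unit is $\un$, and $h(X)=M(X)^*$. We put
\[H^i(X,n)=\Hom(\un,h(X)(n)[i])=H^i(X,\Q(n))\otimes\Q_l\]
and $H^i_l(X)=H^i(\bar X,\Q_l)$. Varieties need not be geometrically connected. The absolute Galois group of a field $K$ is $G_K$. For a finite set $S$ of places of a number field, $G_S$ is the Galois group with ramification restricted to $S$. Such a set always contains the places above $l$ and $\infty$. Except in \S\ref{s.finite}, $k$ is a number field.

\section{The conjectures: a review}

\subsection{Geometric representations}

\begin{defn}[cf.\ \cite{fm}] $\sG$ is the category of continuous finite-dimensional $\Q_l$-representations $V$ of $G_k$ such that:
\begin{enumerate}
\item each simple subquotient of $V$ is a subquotient of some $H^i_l(X)(n)$, with $X$ smooth projective;
\item $V$ is unramified at almost all places;
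\item $V$ is de Rham at the places above $l$.
\end{enumerate}
\end{defn}

This is a rigid abelian tensor category. By Deligne, each simple object is pure of some weight at almost all places. The \emph{weights} of $V$ are those of its simple subquotients. We have
\[\Ext^1_\sG(\Q_l,V)=H^1_g(k,V).\]
Here the Selmer group $H^1_g(k,V)$ of \cite{bk} consists of the classes which are unramified almost everywhere and lie in $H^1_g(k_v,V)$ for $v\mid l$. We call $\sG$ \emph{hereditary} if $\Ext^j_\sG=0$ for $j\ge2$.

\subsection{The realisation functor} Nori's realisation is a symmetric monoidal functor of stable $\infty$-categories, from geometric motives to the derived category of Nori motives \cite{cg,tubach}. The $l$-adic realisation of a Nori motive lies in $\sG$ (see \cite[\S4]{dn} for the de Rham property). Composing and extending scalars, we get a tensor functor
\[R:\DM_\gm(k)\to D^b(\sG)\]
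which lifts the usual $l$-adic realisation \cite[Prop.~6.8]{jt}. Its extension to ind-objects has a right adjoint $\Omega$, and
\begin{equation}\label{e.adj}
\Hom(M,\Gamma_g)=\Hom_{D^b(\sG)}(RM,\Q_l)\qquad (M\in\DM_\gm(k)).
\end{equation}
For $X$ smooth projective, the hard Lefschetz theorem and Deligne's criterion \cite{deligne} give an isomorphism in $D^b(\sG)$:
\begin{equation}\label{e.dec}
Rh(X)\simeq\bigoplus\nolimits_i H^i_l(X)[-i].
\end{equation}

\subsection{The conjectures of Tate and Bloch--Kato} Let $M\in\DM_\gm(k)$. The canonical filtration of $RM$ yields natural maps
\begin{align*}
\cl&:\Hom(\un,M)\to H^0(RM)^{G_k},\\
\aj&:\Ker(\cl)\to H^1_g(k,H^{-1}(RM)).
\end{align*}
For $M=h(X)(n)[i]$ these are the cycle class and the $l$-adic regulator, or Abel--Jacobi map. We then write $H^i(X,n)_0$ for $\Ker(\cl)$. Both conjectures below are meant for all smooth projective $X/k$ and all $i,n\in\Z$.

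\begin{conj}[Tate]\label{cT} The map $\cl:H^{2n}(X,n)\to H^{2n}_l(X)(n)^{G_k}$ is surjective.
\end{conj}

\begin{conj}[Bloch--Kato {\cite[Conj.~5.3 (i)]{bk}}]\label{cBK} The map
\[\aj:H^i(X,n)_0\to H^1_g(k,H^{i-1}_l(X)(n))\]
is bijective.
\end{conj}

For $i>2n$, the second conjecture says that $H^1_g$ vanishes in weights $\ge0$. By Shapiro's lemma and transfer, neither conjecture depends on the number field $k$.

\begin{thm}[Moonen {\cite[Th.~1]{moonen}}]\label{t.moonen} Conjecture \ref{cT} implies that $H^i_l(X)$ is semi-simple for every smooth projective $X/k$ and every $i$.
\end{thm}

\subsection{Finite fields}\label{s.finite} If $k$ is finite, define $\sG$ by condition (1) alone. Its Ext groups are those of continuous cohomology, since both vanish in degrees $\ge2$. So $R$ is the usual realisation, and $\Gamma_g$ is $\Gamma\otimes\Q$ with its $\Q_l$-structure. Torsion \'etale motives are effective by rigidity, so Theorem \ref{T1} is \cite[Th.~1]{kahn} in this case. The restriction $l\ne2$ made there only concerns integral coefficients.

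\subsection{Earlier work} Balkan and Schreieder \cite{bs} have reformulated the conjectures over a finite field as a vanishing statement for rational function fields. The Tate conjecture for abelian varieties over finite fields is obtained in \cite{openai}. The preprint \cite{sun} asserts that $\Gamma$ is effective over a finite field; we do not use it.\footnote{The proof of \cite[Prop.~3.12]{sun} uses only that the reduction modulo $l$ is effective, so it would apply equally to $\Gamma(-1)$. That object is not effective: otherwise the identity of $\Q_l(-1)$ would factor through the realisation of an effective geometric motive, which has weights $\le0$.}

Over number fields, Condition (iii) is a derived form of the expectations of Fontaine--Perrin-Riou \cite{fpr} and Fontaine--Mazur \cite{fm}. The link between regulators and Tate's conjecture for mixed motives goes back to Jannsen \cite{jannsenhab}. That residues of classes in $H^1_g$ are Tate classes on a fibre of good reduction is familiar, for instance from Langer--Saito \cite{ls}. The idea of reaching all motives of the residue field through nearby cycles is Ayoub's \cite{ayoubcons,ayoubrig}.

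\subsection{A reading guide} The implications (i) $\Rightarrow$ (iii) $\Rightarrow$ (ii) are fairly formal. There are two obstacles in the other direction.

First, Kahn computes the effective part of $\Gamma$ from the Weil conjectures. Here that computation requires the vanishing of Selmer groups in weights $\ge0$, which is itself an open problem. In \S\ref{s.eff} we deduce this vanishing from (ii).

Second, to get from (iii) to (i) one must show that $\sG$ is hereditary. We do so in \S\ref{s.bk}, using a property of nearby motives established in \S\ref{s.near}. The same property gives Theorem \ref{T2} in \S\ref{s.red}.

\section{Effectivity and Selmer groups}\label{s.eff}

\emph{Throughout this section we assume that $\Gamma_g$ is effective.}

\subsection{The Tate conjecture} By assumption, $\Gamma_g$ is a filtered colimit of objects of $\DM_\gm^\eff(k)$. Geometric motives are compact, so \eqref{e.adj} gives:

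\begin{lemma}\label{l.fact} Let $M\in\DM_\gm(k)$. Any morphism $RM\to\Q_l$ can be written $b\circ Ra$, with $N\in\DM_\gm^\eff(k)$, $a:M\to N$ and $b:RN\to\Q_l$.\qed
\end{lemma}

We shall use Bondarko's weight structures on $\DM_\gm^\eff$ and $\DM_\gm$, whose hearts are the effective Chow motives and all Chow motives respectively \cite{bondarko}. If $P$ is a Chow motive, $H^j(RP)$ is pure of weight $j$.

\begin{prop}\label{p.tate} Conjecture \ref{cT} holds.
\end{prop}

\begin{proof} Let $x\in H^{2n}_l(X)(n)^{G_k}$, and let $M$ be the Chow motive $M(X)(-n)[-2n]$. By \eqref{e.dec}, $x=H^0(c)$ for some $c:RM\to\Q_l$. Write $c=b\circ Ra$ as in Lemma \ref{l.fact}. As $M$ has weight $0$, we may replace $N$ by its weight truncation $w_{\le0}N$. There is then a triangle $N'\to N\to P$, with $N'$ of weights $\le-1$ and $P$ a direct summand of $M(Y)$ for some smooth projective $Y$.

The form $H^0(b)$ kills the image of $H^0(RN')$, which has negative weights. Hence it factors through a subobject of $H^0(RM(Y))=H^0_l(Y)^*$. This is an Artin representation, so the form extends to an element of $H^0_l(Y)^{G_k}=\Hom(M(Y),\un)$. The composition $M\to N\to M(Y)\to\un$ is a cycle with class $x$.
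\end{proof}

\begin{defn} An object of $\sG$ is \emph{well filtered} if it has a finite increasing filtration $W_\bullet$ such that $\gr_w$ is semi-simple and pure of weight $w$ for all $w$.
\end{defn}

Such a filtration is unique, morphisms are strict for it, and the property passes to subquotients. By Theorem \ref{t.moonen} and the weight spectral sequence,
\begin{equation}\label{e.wf}
H^0(RQ)\text{ is well filtered for every }Q\in\DM_\gm(k).
\end{equation}

\subsection{Extensions which come from geometry} Call a simple object of $\sG$ \emph{ineffective} if it has weight $\ge0$ and is not an Artin representation. Such an object is not a subquotient of $H^j(RN)$ for any $N\in\DM_\gm^\eff(k)$, as one checks on the generators $M(X)$.

\begin{lemma}\label{l.ext} Let $Y\in\sG$. Suppose that $Y[-1]$ is a direct summand of $RM$ for some $M\in\DM_\gm(k)$, and that every nonzero quotient of $Y$ has an ineffective simple subquotient. Then the middle term of any nonsplit extension
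\[0\to\Q_l\to E\to Y\to0\]
in $\sG$ is a subquotient of $H^0(RQ)$ for some $Q\in\DM_\gm(k)$.
\end{lemma}

\begin{proof} Let $\iota:Y[-1]\to RM$ be the inclusion, $\rho$ a retraction, and $c:Y[-1]\to\Q_l$ the class of $E$. Write $c\rho=b\circ Ra$ as in Lemma \ref{l.fact}. Put $\alpha=Ra\circ\iota$, so that $c=b\alpha$. Let $Q$ be a cone of $a$ and $C$ a cone of $\alpha$.

The hypothesis on quotients forces $H^1(\alpha):Y\to H^1(RN)$ to vanish. We therefore have an exact sequence
\[0\to H^0(RN)\to H^0(C)\to Y\to0.\]
Since $c=b\alpha$, its push-out by $H^0(b)$ is $E$. As $E$ is not split, $H^0(b)$ is onto, and $E=H^0(C)/\Ker H^0(b)$.

On the other hand, $\iota$ induces a map $H^0(C)\to H^0(RQ)$. Since $H^1(\iota)$ is injective, the kernel of this map is the image of $H^0(Ra)$. That image lies in $\Ker H^0(b)$, because $H^0(c\rho)=0$. So $E$ is a quotient of the image of $H^0(C)$ in $H^0(RQ)$.
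\end{proof}

\begin{remark}\label{r.sharp} This proof works for other targets than $D^b(\sG)$, and shows that conditions (2) and (3) are both needed.

For Kahn's target ($l$ odd, coefficients $\Z_l$), take $Y=\Q_l(-1)$ and the Kummer class of $\prod_i p_i^{l^i}$, where $p_i$ is the $i$-th prime. This class is ramified at infinitely many places, while $H^0(RQ)$ is not. So $\Omega_l(\Z_l)$ is not effective.

If only (3) is dropped, take $Y=(V_lA)^*$ for the curve $A:y^2=x^3-x$. Over $\Q$ we have $H^1(G_S,V_lA)\ne0$ by the Euler characteristic formula, whereas $H^1_g(\Q,V_lA)=0$ by \cite{rubin}. This gives an extension which is not de Rham over any number field, so effectivity fails again.
\end{remark}

\subsection{A lifting lemma} Lemma \ref{l.ext} does not apply to a class in $H^1_g(k,V)$ with $V$ of positive weight, because $Y=V^*$ then has negative weight. We get round this by lifting the class through Kummer extensions. For $\xi\in k^*\otimes\Q_l$, let
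\[0\to\Q_l(1)\to L_\xi\to\Q_l\to0\]
be the corresponding extension. It is the realisation of a motive. The next lemma is unconditional.

\begin{lemma}\label{l.lift} Let $W\in\sG$ have nonzero weights, let $c\in H^1_g(k,W)$, and let $S$ be a finite set of places. There is $\xi\in k^*\otimes\Q_l$ such that $L_\xi$ is split at the places of $S$, is ramified at some place outside $S$, and $c$ lifts to $H^1_g(k,W\otimes L_\xi)$.
\end{lemma}

\begin{proof} Enlarge $S$ so that $W$ and $c$ are unramified outside $S$, and so that no Frobenius outside $S$ has the eigenvalue $1$ on $W$. For a finite set $T\supset S$, consider the localisation sequence
\[H^2(G_S,W(1))\to H^2(G_T,W(1))\to\bigoplus_{u\in T-S}H^1(\F_u,W)=0.\]
It shows that $\dim H^2(G_T,W(1))$ is bounded independently of $T$. The space $\sO_T^*\otimes\Q_l$ of $T$-units has dimension $|T|-1$. Let $\Xi$ be the subspace of those $\xi$ whose Kummer class vanishes at all places of $S$ and satisfies $c\cup\xi=0$ in $H^2(G_T,W(1))$. Its codimension is bounded independently of $T$.

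Let $L_\Xi$ be the universal extension of $\Q_l$ by $\Xi^*(1)$. By construction, $c$ lifts to some $\tilde c\in H^1(G_T,W\otimes L_\Xi)$. For $v\mid l$, choose a splitting of $L_\Xi$ over $k_v$. Then $\tilde c_v=(y_v,c_v)$, with
\[y_v\in\Hom(\Xi,H^1(k_v,W(1))).\]
The subspace $\bigcap_{v\mid l}\Ker y_v$ still has bounded codimension. For $T$ large it therefore contains an element $\xi\notin\sO_S^*\otimes\Q_l$. The image of $\tilde c$ in $H^1(G_T,W\otimes L_\xi)$ lifts $c$ and equals $(0,c_v)$ at each $v\mid l$, so it lies in $H^1_g$.
\end{proof}

\subsection{Vanishing of Selmer groups}

\begin{thm}\label{t.van} $H^1_g(k,V)=0$ for every $V\in\sG$ of weights $\ge0$.
\end{thm}

\begin{proof} We may assume $V$ simple, of weight $w$. Put $n=\lceil w/2\rceil$, so that $V(n)$ has weight $0$ or $-1$. Let $c\in H^1_g(k,V)$.

Suppose first that $V(n)$ is an Artin representation. Restriction to a finite extension is injective, so we may assume $V=\Q_l(-n)$ and $\sqrt{-1}\in k$. We use the local computation of \cite[Ex.~3.9]{bk}. If $n=0$, then $c$ is an everywhere unramified homomorphism to $\Q_l$, hence zero. If $n>0$, then $c$ is locally trivial everywhere. By Poitou--Tate duality, the group of such classes is dual to a subgroup of $H^2(\sO_k[1/l],\Q_l(n+1))$. This group vanishes by Soul\'e's theorem (\cite{soule}; see \cite{df} for $l=2$).

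Otherwise $V(n)^*$ is ineffective. Apply Lemma \ref{l.lift} $n$ times, each time including in $S$ all the places of ramification met so far. This is allowed, since after $j<n$ steps the weights are $\ge w-2j>0$. We obtain a lift $\tilde c\in H^1_g(k,Z)$ of $c$, where
\[Z=V\otimes L_{\xi_1}\otimes\dots\otimes L_{\xi_n}.\]
We also obtain places $u_1,\dots,u_n$, not dividing $l$, such that $L_{\xi_j}$ is the only factor of $Z$ ramified at $u_j$. The logarithms of inertia at these places are commuting nilpotent operators on $Z$, with common kernel $V(n)$. Hence every nonzero subobject of $Z$ contains $V(n)$. Dually, every nonzero quotient of $Y=Z^*$ maps onto $V(n)^*$.

By Theorem \ref{t.moonen} and \eqref{e.dec}, $V$ is a direct summand of the realisation of a motive. So is $Y[-1]$. Let $E$ be the extension of $Y$ by $\Q_l$ defined by $\tilde c$. If it splits, $c=0$. If not, $E$ is well filtered by Lemma \ref{l.ext} and \eqref{e.wf}. The inverse image $E_c$ of $V^*\subset Y$ is then well filtered too, and
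\[0\to\Q_l\to E_c\to V^*\to0\]
has class $c$. If $w>0$, this sequence is split by $W_{-1}E_c$. If $w=0$, then $E_c$ is semi-simple. In both cases $c=0$.
\end{proof}

\begin{cor}\label{c.wf} Every object of $\sG$ is well filtered. If $V$ has weights $\le0$, then $\Ext^j_\sG(V,\Q_l)=0$ for $j>0$.
\end{cor}

\begin{proof} By the theorem, $\Ext^1_\sG(V,V')=0$ if $V$ is simple of weight $w$ and $V'$ has weights $\ge w$. So the simple subquotients of lowest weight of any object make up a semi-simple subobject, and the first claim follows by induction.

The functors $W_0$ and $\gr_0$ are therefore exact. Applying $W_0$ to a Yoneda extension of $V$ by $\Q_l$, we get an equivalent one whose terms have weights $\le0$. Among such objects $\Q_l$ is injective, since $\Hom(-,\Q_l)=\Hom(\gr_0(-),\Q_l)$ on them and $\gr_0$ takes semi-simple values.
\end{proof}

\subsection{Full faithfulness}

\begin{thm}\label{t.ff} The unit $\un\to\Gamma_g$ is an isomorphism, and the functor $R:\DM_\gm(k)\to D^b(\sG)$ is an equivalence.
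\end{thm}

\begin{proof} Let $X$ be smooth projective. By \eqref{e.dec} and Corollary \ref{c.wf},
\[\Hom(M(X),\Gamma_g[i])=\bigoplus\nolimits_j\Ext^{i-j}_\sG(H^j_l(X)^*,\Q_l)=H^i_l(X)^{G_k}.\]
This is $\Q_l^{\pi_0(X)}$ for $i=0$ and zero otherwise, so the unit identifies it with $\Hom(M(X),\un[i])$. The cone of $\un\to\Gamma_g$ is thus right orthogonal to $\DM^\eff(k)$. Being effective, it is zero.

By \eqref{e.adj} and rigidity, $R$ is fully faithful. Its essential image is then a thick subcategory. It contains the simple objects of $\sG$ by Theorem \ref{t.moonen} and \eqref{e.dec}, so it is all of $D^b(\sG)$.
\end{proof}

\section{Nearby motives}\label{s.near}

\subsection{Even motives over a finite field}\label{s.even} This subsection is unconditional. Let $\F$ be a finite field. For $M\in\DM_\gm(\F)$, let $H^a(M)$ denote the cohomology of its covariant $l$-adic realisation if $l$ is invertible in $\F$, and of its rigid realisation otherwise. In both cases Frobenius acts linearly on it.

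Let $\sM$ be the category of pure motives modulo the corresponding homological equivalence, and $\sM_\num$ that of numerical motives. The K\"unneth projectors are algebraic \cite{km}. By \cite{jannsen}, $\sM_\num$ is semi-simple and the numerically trivial endomorphisms of an object of $\sM$ form a nilpotent ideal. So $\sM$ is a Krull--Schmidt category whose radical is numerical equivalence. In particular, an indecomposable $P$ has simple image $\bar P\in\sM_\num$, and $P$ is a summand of $P'$ if and only if $\bar P$ is a summand of $\bar P'$.

The weight complex \cite{bondarko} gives a triangulated functor
\[t:\DM_\gm(\F)\to K^b(\sM),\]
which is symmetric monoidal by \cite{aoki}. If $t(M)=P^\bullet$, the weight spectral sequence has $E_2^{a,b}=H^a(H^b(P^\bullet))$, which is pure of weight $b$. So it degenerates, and Frobenius splits the resulting filtration canonically. We get a Frobenius-equivariant isomorphism, natural in $M$:
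\begin{equation}\label{e.wss}
H^m(M)\simeq\bigoplus_{a+b=m}H^a(H^b(P^\bullet)).
\end{equation}

\begin{defn} A motive $M$ is \emph{even} if $\Lambda^rM=0$ for some $r$. An object $M$ of $\DM_\gm(\F)$ is \emph{flat} if it is even and $H^m(M)=0$ for $m\ne0$.
\end{defn}

\begin{lemma}\label{l.flat} If $M$ is flat, then $t(M)\simeq\bigoplus_aP^a[-a]$, where $P^a\in\sM$ has cohomology in degree $-a$ only.
\end{lemma}

\begin{proof} After removing contractible summands, we may assume that the differentials of $t(M)=P^\bullet$ lie in the radical. The image of $M$ in $K^b(\sM_\num)$ is then $\bigoplus\bar P^a[-a]$. It is even, and so are its summands.

The categorical dimension $d$ of an even object satisfies $\binom dr=0$, so $d\ge0$. If $P$ is the K\"unneth component of degree $b$ of $P^a$, the dimension of $\bar P[-a]$ is $(-1)^{a+b}\dim H^b(P^a)$. Hence $H^b(P^a)=0$ when $a+b$ is odd. The differentials of $P^\bullet$ therefore vanish on cohomology, so they vanish in $\sM$. Now \eqref{e.wss} shows that $H^b(P^a)=0$ unless $a+b=0$.
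\end{proof}

\begin{cor}\label{c.split} Let $M'\to M\to M''\by{+1}$ be an exact triangle of flat motives. Then $H^0(M)\to H^0(M'')$ has a Frobenius-equivariant section.
\end{cor}

\begin{proof} We have $\Hom(tM'',tM'[1])=\bigoplus_a\Hom_\sM(P''^a,P'^{a+1})$. This is zero, because the two motives in each term have their cohomology in different degrees. So $t$ splits the triangle, and we apply \eqref{e.wss}.
\end{proof}

\subsection{Places not dividing $l$}\label{s.ups} Let $v\nmid l$ be a finite place of $k$, with local ring $\sO$, uniformiser $\pi$, residue field $\F$ and inertia group $I$. Let $i$ and $j$ be the inclusions of the closed and generic points of $\Spec\sO$. The functor
\[\chi=i^*j_*:\DM(k)\to\DM(\F)\]
is lax monoidal, commutes with colimits and twists, and preserves geometric motives. On $l$-adic realisations it induces $R\Gamma(I,-)$ \cite{ayoubreal,cd}.

Let $\mK$ be the Kummer motive of $\pi$, an extension of $\un(-1)$ by $\un$. Put $\mK_n=\Sym^n\mK$. The logarithm motive $\sL=\varinjlim\mK_n$ is an algebra, and there are exact triangles
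\begin{equation}\label{e.log}
\mK_n\to\sL\to\sL(-n-1)\by{+1}\qquad(n\ge0).
\end{equation}
The \emph{unipotent nearby motive} of $M$ is $\Upsilon M=\chi(M\otimes\sL)$.

\begin{thm}[Ayoub {\cite[\S\S10--11]{ayoubreal}}]\label{t.ayoub} The functor $\Upsilon$ sends $\DM_\gm(k)$ to $\DM_\gm(\F)$, and $\Upsilon\un=\un$. Over $\bar\F$, the motive $\Upsilon M$ is a direct summand of the total nearby motive $\Psi M$, and $\Psi$ is symmetric monoidal.
\end{thm}

Extension of scalars to $\bar\F$ is conservative, so $\Upsilon$ preserves evenness.

Let $\phi\in G_{k_v}$ be a lift of Frobenius fixing a compatible system of $l^\nu$-th roots of $\pi$. For a representation $V$ of $G_{k_v}$, let $D(V)$ be the largest subspace on which $I$ acts unipotently, with its action of $\phi$. The realisation $L$ of $\sL$ is the algebra of polynomial functions on $\Z_l(1)$. So $H^1(I,V\otimes L)=0$, and evaluation at $0$ identifies $H^0(I,V\otimes L)$ with $D(V)$. Hence, compatibly with Frobenius and products,
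\begin{equation}\label{e.D}
H^a(\Upsilon M)\simeq D(H^a(RM)).
\end{equation}

\subsection{Places dividing $l$} Here we need the corresponding description of Fontaine's functor $D_{\rm st}$.

\begin{thm}[\cite{bgv,shao,beilinson,dn}]\label{t.hk} Let $v\mid l$, and fix finitely many objects of $\DM_\gm(k)$. Let $K$ be a sufficiently large finite extension of $k_v$, with residue field $\F$. On the thick rigid tensor subcategory generated by these objects, there is a triangulated symmetric monoidal functor $\Psi$ with values in $\DM_\gm(\F)$, together with natural Frobenius-equivariant isomorphisms
\[H^a(\Psi M)\simeq D_{{\rm st},K}(H^a(RM)).\]
\end{thm}

The references combine as follows. Binda, Gallauer and Vezzani \cite[\S\S1, 4]{bgv} construct $\Psi$ on unipotent rigid analytic motives over $K$, and identify its rigid realisation with Hyodo--Kato cohomology. Any compact rigid analytic motive becomes unipotent over a finite extension. We compose their functor with analytification. By Shao \cite[Th.~1.4]{shao}, the Hyodo--Kato cohomology of an analytification is Beilinson's algebraic one. The latter is compared with \'etale cohomology in \cite{beilinson}, and for motives in \cite[\S4]{dn}.

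\subsection{Frobenius splits geometric extensions} Let $K$ be a finite extension of $k_v$, and let $V$ be a semistable representation of $G_K$. For $v\nmid l$ this means that inertia acts unipotently. We write $D_K(V)$ for the associated $(\phi,N)$-module. It is $V$ with $\phi$ chosen as in \S\ref{s.ups} if $v\nmid l$, and $D_{{\rm st},K}(V)$ if $v\mid l$.

When Condition (iii) holds, we write $\mV$ for the motive with $R\mV=V\in\sG$. It is even, because $R(\Lambda^r\mV)=0$ for $r>\dim V$.

\begin{prop}\label{p.split} Assume {\rm (iii)}. Let $V\to V''$ be a surjection in $\sG$, and $v$ a finite place. For $K$ large enough, $V$ is semistable over $K$ and $D_K(V)\to D_K(V'')$ has a $\phi$-equivariant section.
\end{prop}

\begin{proof} Let $V'$ be the kernel. We have a triangle $\mV'\to\mV\to\mV''$ of even motives. If $v\nmid l$, extend scalars to a number field with completion $K$ and apply $\Upsilon$. If $v\mid l$, apply $\Psi$. The result is a triangle of flat motives, by Theorem \ref{t.ayoub} and \eqref{e.D}, or by Theorem \ref{t.hk}. Corollary \ref{c.split} provides a section $\sigma$. For $v\mid l$ it commutes with the linear Frobenius $\phi^f$, where $|\F|=l^f$, and we replace it by $\frac1f\sum_{i=0}^{f-1}\phi^i\sigma\phi^{-i}$.
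\end{proof}

\section{Motivic reformulation of the Bloch--Kato conjecture}\label{s.bk}

Condition (iii) gives $\Gamma_g=\un$ by \eqref{e.adj}. So it implies (ii), and with it all the results of \S\ref{s.eff}.

\subsection{Global duality}

\begin{lemma}\label{l.pt} Assume {\rm (iii)}. Let $W\in\sG$ have weights $\le-2$ and be unramified outside $S$.\\
a) The map $H^2(G_S,W)\to\bigoplus_{v\in S}H^2(k_v,W)$ is injective.\\
b) The following map is surjective:
\[H^1(G_S,W)\to\bigoplus_{v\in S,\,v\nmid l}H^1(k_v,W)\oplus\bigoplus_{v\mid l}\frac{H^1(k_v,W)}{H^1_g(k_v,W)}.\]
\end{lemma}

\begin{proof} For $v\mid l$, the orthogonal of $H^1_g(k_v,W)$ under local duality is $H^1_e(k_v,W^*(1))$, which is contained in $H^1_g(k_v,W^*(1))$ \cite[Prop.~3.8]{bk}. By Poitou--Tate duality, the kernel in a) and the cokernel in b) are therefore dual to subquotients of $H^1_g(k,W^*(1))$. This group is zero by Theorem \ref{t.van}.
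\end{proof}

\subsection{The cohomological dimension of $\sG$}

\begin{thm}\label{t.her} Condition {\rm (iii)} implies that $\sG$ is hereditary.
\end{thm}

\begin{proof} By rigidity, it is enough to show that $H^1_g(k,-)$ is right exact. Let $0\to U'\to U\to U''\to0$ be exact in $\sG$. Let $c\in H^1_g(k,U'')$, and let $E$ be the corresponding extension of $\Q_l$ by $U''$.

1) \emph{For each finite place $v$, the class $c_v$ has a lift $c'_v\in H^1(k_v,U)$, which lies in $H^1_g$ if $v\mid l$.} By corestriction, we may replace $k_v$ by a finite extension $K$. Take $K$ so large that Proposition \ref{p.split} applies to $E\to\Q_l$ and to $U\to U''$. We get a $\phi$-invariant lift $s\in D_K(E)$ of $1$, and a $\phi$-equivariant section $\sigma:D_K(U'')\to D_K(U)$. Note that $Ns\in D_K(U'')$. Adjoin to $D_K(U)$ a basis vector $s'$, and set
\[\phi s'=s',\qquad Ns'=\sigma(Ns).\]
Since $\sigma$ commutes with $\phi$, this defines a $(\phi,N)$-module. It is an extension of the unit by $D_K(U)$, and its push-out to $D_K(U'')$ is $D_K(E)$. If $v\nmid l$, it gives the required lift.

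If $v\mid l$, the Hodge filtration of $D_K(E)$ is determined by that of $D_K(U'')$ and one vector $s+y''\in\mathrm{Fil}^0$, with $y''\in D_{{\rm dR},K}(U'')$. Lift $y''$ to $y\in D_{{\rm dR},K}(U)$, and use $s'+y$ in the same way. We get an extension of weakly admissible filtered modules. By \cite{cf} it comes from a semistable extension of $\Q_l$ by $U$, which lifts $c_v$.

2) \emph{The class $c$ lifts to $H^1_g(k,U)$.} By induction we may assume $U'$ simple. By Theorem \ref{t.van}, $c$ comes from $W_{-1}U''$. Applying the exact functor $W_{-1}$, we may assume that $U$ has weights $\le-1$. If $U'$ has weight $-1$, it is a direct summand of the semi-simple quotient $\gr_{-1}U$, and the sequence splits.

So let $U'$ have weight $\le-2$, and take $S$ large. The obstruction in $H^2(G_S,U')$ to lifting $c$ is locally trivial by 1). It vanishes by Lemma \ref{l.pt} a), so $c$ has a lift $\tilde c\in H^1(G_S,U)$. For $v\mid l$, the difference $\tilde c_v-c'_v$ comes from some $z_v\in H^1(k_v,U')$. By Lemma \ref{l.pt} b), there is $z\in H^1(G_S,U')$ congruent to $z_v$ modulo $H^1_g(k_v,U')$ for all $v\mid l$. Then $\tilde c-z$ lies in $H^1_g(k,U)$ and lifts $c$.
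\end{proof}

The next argument is of a standard kind, cf.\ \cite{levine}. Call $M\in\DM_\gm(k)$ \emph{good} if $\cl$ is surjective and $\aj$ is bijective for all shifts of $M$. This property passes to direct summands. As $H^i_l(X)(n)^{G_k}=0$ for $i\ne2n$, Condition (i) says precisely that all Chow motives are good.

\begin{prop}\label{p.her} Condition {\rm (i)} implies that $\sG$ is hereditary.
\end{prop}

\begin{proof} Let $X$ be smooth projective. Since $h(X)^*\otimes h(X)$ is good, the map
\[\End(h(X))\to\prod\nolimits_i\End_{G_k}(H^i_l(X))\]
is onto. Let $f,g$ be in its kernel. In terms of \eqref{e.dec}, $Rf$ and $Rg$ have their components in $\Ext^{\ge1}$, so those of $R(fg)$ are in $\Ext^{\ge2}$. Thus $\cl$ and $\aj$ kill $fg$, and $fg=0$. Idempotents therefore lift. By Theorem \ref{t.moonen}, each simple $V\in\sG$ is the realisation of a shifted Chow motive $\mV$.

Let $\sA$ be the closure of these $\mV$ under extensions. For $A,B\in\sA$, we claim that $\Hom(A,B[j])$ vanishes for $j\ge2$ and maps bijectively to $\Ext^j_\sG(RA,RB)$ for $j\le1$. For $A=\mV$ and $B=\mV'$, this says that $\mV^*\otimes\mV'$ is good. The general case follows from the five lemma.

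By induction on the length, every object of $\sG$ is now the realisation of an object of $\sA$. The Yoneda product of two classes in $\Ext^1_\sG$ thus comes from a group $\Hom(A,B[2])$, and is zero. Hence $\Ext^j_\sG=0$ for $j\ge2$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}\label{s.proof1} The finite case was dealt with in \S\ref{s.finite}. For a number field, (ii) $\Rightarrow$ (iii) is Theorem \ref{t.ff}, and we noted the converse above.

Under either (i) or (iii), $\sG$ is hereditary, by Proposition \ref{p.her} or Theorem \ref{t.her}. We then have exact sequences
\[0\to H^1_g(k,H^{-1}(RM))\to\Hom(\Q_l,RM)\to H^0(RM)^{G_k}\to0.\]
So $M$ is good if and only if $R$ is bijective on $\Hom(\un,M[j])$ for all $j$. Chow motives generate the rigid category $\DM_\gm(k)$. Hence (iii) implies (i), and (i) implies that $R$ is fully faithful. In the latter case $\Gamma_g=\un$, which gives (ii).\qed

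\section{Reduction modulo $p$}\label{s.red}

We keep the notation of \S\ref{s.ups}; in particular $v\nmid l$.

\subsection{Nearby motives generate} The following lemma is unconditional. It is a variant of results of Ayoub \cite{ayoubcons,ayoubrig}.

\begin{lemma}\label{l.gen} The thick subcategory $\sC$ generated by the $\chi M$, for $M\in\DM_\gm(k)$, is all of $\DM_\gm(\F)$.
\end{lemma}

\begin{proof} For $f:Z\to\Spec\F$ separated of finite type, write $h(Z)=f_*\un$ and $h_c(Z)=f_!\un$. The category $\sC$ is stable under twists. We show by induction on $d=\dim X$ that it contains $h(X)$ for $X$ smooth, projective and connected.

By de Jong's theorem, if $\dim Z<d$ then $h_c(Z)$ and its dual lie in the thick subcategory generated by twists of motives of smooth projective varieties of dimension $<d$. So they lie in $\sC$. Hence, for $U\subset X$ open and dense, the maps $h_c(U)\to h(X)\to h(U)$ become invertible in $\DM_\gm(\F)/\sC$.

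Take $U$ small enough to be the special fibre $g_s$ of a smooth affine morphism $g:\sU\to\Spec\sO$. Base change gives maps
\[h_c(U)=i^*g_!\un\to i^*g_*\un\to\chi h(\sU_k)\to g_{s*}g_s^*\chi\un\to h(U).\]
The third uses the smoothness of $g$, and the last is induced by the retraction $\chi\un\to\Upsilon\un=\un$ of the unit. The composition is the canonical map. In the quotient it is both invertible and zero, so $h(X)\in\sC$.
\end{proof}

\emph{From now on we assume {\rm (iii)}.} The $\mV$ then generate $\DM_\gm(k)$. By the lemma and \eqref{e.log} with $n=0$,
\begin{equation}\label{e.gen}
\text{the motives }\Upsilon\mV\ (V\in\sG)\text{ generate }\DM_\gm(\F)
\end{equation}
as a thick subcategory. They are flat, and $H^0(\Upsilon\mV)=D(V)$.

\subsection{Tate classes as residues}

\begin{prop}\label{p.res} For $V\in\sG$, the map $\Hom(\un,\Upsilon\mV)\to D(V)^\phi$ is surjective.
\end{prop}

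\begin{proof} Let $x\in D(V)^\phi$.

1) Suppose that $V$ has weights $\le0$. Put $\mW=\mV\otimes\mK_n(n+1)$. Its realisation $W$ has weights $\le-2$. From \eqref{e.log} we get an exact triangle
\[\chi\mW\to\Upsilon\mV(n+1)\to\Upsilon\mV\by{\delta}\chi\mW[1].\]
The object $\Upsilon\mV=\varinjlim\chi(\mV\otimes\mK_n)$ is compact. So for $n$ large the first map has a section, and $\delta$ has a retraction $r$.

The Frobenius-invariant class $\delta(x)\in H^1(I,W)$ lifts to $H^1(k_v,W)$, because $\F$ has cohomological dimension $1$. By Lemma \ref{l.pt} b), this lift comes from a class
\[\xi\in H^1_g(k,W)=\Hom(\un,\mW[1]).\]
The composition
\[\un\to\chi\un\by{\chi\xi}\chi\mW[1]\by{r}\Upsilon\mV\]
has realisation $r\delta(x)=x$.

2) In general we lower the weights by means of a Tate curve. Let $\mathcal E/\sO$ be the plane cubic $y^2+xy=x^3+\pi$. Its generic fibre $A$ is an elliptic curve, and its special fibre $\mathcal E_s$ has a split node. The loop of $\mathcal E_s$ gives a map $\un[-1]\to h(\mathcal E_s)$, which we compose with the specialisation map $h(\mathcal E_s)\to\chi h(A)$. With $U=V_lA$, we obtain a morphism $\un\to\chi(\mU^*)$. Its realisation is a nonzero $G_{k_v}$-invariant form $\lambda:U\to\Q_l$.

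As $\chi$ is lax monoidal, this morphism induces maps $\chi(M\otimes\mU)\to\chi M$, natural in $M\in\DM(k)$. In particular, for $m\ge0$ we get a morphism
\[\Upsilon(\mV\otimes\mU^{\otimes m})\to\Upsilon\mV\]
with realisation $1\otimes\lambda^{\otimes m}$. Inertia is unipotent on $U$, and $\phi$ has distinct eigenvalues on it. So there is $u\in D(U)^\phi$ with $\lambda(u)=1$. Since $U$ has weight $-1$, step 1) applies to $x\otimes u^{\otimes m}$ for $m$ large. The image of this element is $x$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}\label{s.proof2} The statements involved concern all smooth projective varieties. By restriction of scalars and transfer, they depend only on the characteristic of the finite field. We may therefore take for $\F$ the residue field of $v$.

a) By the Krull--Schmidt property, it suffices to show that
\[\Hom_\sM(\un,P)\to H^0(P)^{G_\F}\]
is onto for each indecomposable $P\in\sM$ with $H^0(P)\ne0$.

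Consider those $M\in\DM_\gm(\F)$ whose image in $K^b(\sM_\num)$ has no shift of $\bar P$ as a direct summand. Since $\sM_\num$ is semi-simple and $\bar P$ is simple, they form a proper thick subcategory. By \eqref{e.gen}, some $\Upsilon\mV$ lies outside it. Write $t(\Upsilon\mV)=\bigoplus P^a[-a]$ as in Lemma \ref{l.flat}. Then $P$ is a summand of some $P^a$, and $a=0$ because $H^0(P)\ne0$.

By \eqref{e.wss}, a class $x\in H^0(P)^{G_\F}$ defines an element of $D(V)^\phi$. By Proposition \ref{p.res}, this element is the realisation of some $f:\un\to\Upsilon\mV$. The composition of $t(f):\un\to P^0$ with the projection to $P$ has class $x$.

b) Tate's conjecture on poles is known to imply semi-simplicity, see \cite[\S2.2]{kahn}. For the converse we use the Frobenius argument of Soul\'e, Geisser and Kahn (cf.\ \cite{kahn03}).

Let $V\in\sG$. By \eqref{e.wss} and our hypothesis, $\phi$ is semi-simple on $D(V)$ and $D(V^*)$. The pairing $\Upsilon\mV\otimes\Upsilon(\mV^*)\to\Upsilon\un=\un$ therefore puts $D(V)^\phi$ and $D(V^*)^\phi$ in perfect duality. Lift dual bases by Proposition \ref{p.res}. This gives maps $\un^r\to\Upsilon\mV\to\un^r$ whose composition is the identity. So
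\[\Upsilon\mV\simeq\un^r\oplus M',\]
where $M'$ is flat and Frobenius does not have the eigenvalue $1$ on $H^0(M')$.

Frobenius defines an endomorphism $F$ of the identity functor of $\DM_\gm(\F)$, which commutes with shifts and equals $1$ on $\un$ (see \cite[\S8]{kahn}). If $\Lambda^{e+1}M'=0$, we have the Cayley--Hamilton identity \cite{jannsenfd}
\[\sum_{i=0}^e(-1)^i\operatorname{tr}(\Lambda^iF)\,F^{e-i}=0\quad\text{in }\End(M').\]
The traces can be computed on $H^0(M')$, so this polynomial does not vanish at $1$. Hence $F-1$ is invertible on $M'$, and $\Hom(\un,M'[m])=0$ for all $m$.

Let $H^m(M)_1$ be the generalised eigenspace of Frobenius for the eigenvalue $1$. We have shown that
\[\Hom(\un,M[m])\to H^m(M)_1\]
is bijective for all $m$ when $M=\Upsilon\mV$. Both sides are homological functors, so by \eqref{e.gen} the map is bijective for all $M\in\DM_\gm(\F)$. In particular
\[CH^n(X)\otimes\Q_l\simeq H^{2n}_l(X)(n)_1\]
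for $X$ smooth projective. Poincar\'e duality is perfect on the right hand sides, so rational and numerical equivalence agree with rational coefficients. By the Weil conjectures, the dimension of the right hand side is the order of the pole of $\zeta(X,s)$ at $s=n$. This is Condition (i) for $\F$.\qed

\subsection{What is missing}\label{s.missing} Semi-simplicity was used only to know that $D(V)^\phi$ and $D(V^*)^\phi$ are dual to each other. Proposition \ref{p.split} shows that extensions in $\sG$ create no new Jordan blocks for $\phi$. It says nothing about Jordan blocks inside a simple object. We do not know whether the conjectures of Tate and Bloch--Kato over $\Q$ exclude these.

\begin{thebibliography}{99}
\bibitem{aoki} K. Aoki, \emph{The weight complex functor is symmetric monoidal}, Adv. Math. 368 (2020), 107145.
\bibitem{ayoubcons} J. Ayoub, \emph{The motivic vanishing cycles and the conservation conjecture}, in Algebraic cycles and motives I, LMS Lecture Note Ser. 343 (2007), 3--54.
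\bibitem{ayoubreal} J. Ayoub, \emph{La r\'ealisation \'etale et les op\'erations de Grothendieck}, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014), 1--145.
\bibitem{ayoubrig} J. Ayoub, \emph{Motifs des vari\'et\'es analytiques rigides}, M\'em. Soc. Math. Fr. 140--141 (2015).
\bibitem{bs} S. Balkan, S. Schreieder, \emph{Cycle conjectures and birational invariants over finite fields}, arXiv:2406.14438.
\bibitem{beilinson} A. Beilinson, \emph{On the crystalline period map}, Camb. J. Math. 1 (2013), 1--51.
\bibitem{bgv} F. Binda, M. Gallauer, A. Vezzani, \emph{Motivic monodromy and $p$-adic cohomology theories}, arXiv:2306.05099.
\bibitem{bk} S. Bloch, K. Kato, \emph{$L$-functions and Tamagawa numbers of motives}, in The Grothendieck Festschrift I, Progr. Math. 86 (1990), 333--400.
\bibitem{bondarko} M. Bondarko, \emph{Weight structures vs.\ $t$-structures; weight filtrations, spectral sequences, and complexes (for motives and in general)}, J. K-Theory 6 (2010), 387--504.
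\bibitem{cg} U. Choudhury, M. Gallauer, \emph{An isomorphism of motivic Galois groups}, Adv. Math. 313 (2017), 470--536.
\bibitem{cd} D.-C. Cisinski, F. D\'eglise, \emph{\'Etale motives}, Compos. Math. 152 (2016), 556--666.
\bibitem{cf} P. Colmez, J.-M. Fontaine, \emph{Construction des repr\'esentations $p$-adiques semi-stables}, Invent. Math. 140 (2000), 1--43.
\bibitem{dn} F. D\'eglise, W. Nizio\l, \emph{On $p$-adic absolute Hodge cohomology and syntomic coefficients, I}, Comment. Math. Helv. 93 (2018), 71--131.
\bibitem{deligne} P. Deligne, \emph{D\'ecompositions dans la cat\'egorie d\'eriv\'ee}, in Motives, Proc. Sympos. Pure Math. 55.1 (1994), 115--128.
\bibitem{df} W. Dwyer, E. Friedlander, \emph{Algebraic and etale $K$-theory}, Trans. Amer. Math. Soc. 292 (1985), 247--280.
\bibitem{fm} J.-M. Fontaine, B. Mazur, \emph{Geometric Galois representations}, in Elliptic curves, modular forms, and Fermat's last theorem, Int. Press (1995), 41--78.
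\bibitem{fpr} J.-M. Fontaine, B. Perrin-Riou, \emph{Autour des conjectures de Bloch et Kato}, in Motives, Proc. Sympos. Pure Math. 55.1 (1994), 599--706.
\bibitem{jt} E. Jacobsen, L. Terenzi, \emph{A comparison of categories of Nori motivic sheaves}, arXiv:2509.21476.
\bibitem{jannsenhab} U. Jannsen, \emph{Mixed motives and algebraic $K$-theory}, Lecture Notes in Math. 1400, Springer, 1990.
\bibitem{jannsen} U. Jannsen, \emph{Motives, numerical equivalence, and semi-simplicity}, Invent. Math. 107 (1992), 447--452.
\bibitem{jannsenfd} U. Jannsen, \emph{On finite-dimensional motives and Murre's conjecture}, in Algebraic cycles and motives II, LMS Lecture Note Ser. 344 (2007), 112--142.
\bibitem{kahn03} B. Kahn, \emph{\'Equivalences rationnelle et num\'erique sur certaines vari\'et\'es de type ab\'elien sur un corps fini}, Ann. Sci. \'Ec. Norm. Sup\'er. 36 (2003), 977--1002.
\bibitem{kahn} B. Kahn, \emph{The full faithfulness conjectures in characteristic $p$}, arXiv:1209.4322.
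\bibitem{km} N. Katz, W. Messing, \emph{Some consequences of the Riemann hypothesis for varieties over finite fields}, Invent. Math. 23 (1974), 73--77.
\bibitem{ls} A. Langer, S. Saito, \emph{Torsion zero-cycles on the self-product of a modular elliptic curve}, Duke Math. J. 85 (1996), 315--357.
\bibitem{levine} M. Levine, \emph{Tate motives and the vanishing conjectures for algebraic $K$-theory}, in Algebraic $K$-theory and algebraic topology, Kluwer (1993), 167--188.
\bibitem{moonen} B. Moonen, \emph{A remark on the Tate conjecture}, J. Algebraic Geom. 28 (2019), 599--603.
\bibitem{openai} OpenAI, \emph{The rational Hodge conjecture for CM abelian varieties}, preprint, 2026, github.com/openai/math.
\bibitem{rubin} K. Rubin, \emph{Tate--Shafarevich groups and $L$-functions of elliptic curves with complex multiplication}, Invent. Math. 89 (1987), 527--559.
\bibitem{shao} X. Shao, \emph{Hyodo--Kato cohomology in rigid geometry: some foundational results}, arXiv:2502.13315.
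\bibitem{soule} C. Soul\'e, \emph{$K$-th\'eorie des anneaux d'entiers de corps de nombres et cohomologie \'etale}, Invent. Math. 55 (1979), 251--295.
\bibitem{sun} Y. Sun, \emph{The Tate conjecture in positive characteristic}, arXiv:2611.28178.
\bibitem{tubach} S. Tubach, \emph{On the Nori and Hodge realisations of Voevodsky motives}, arXiv:2309.11999.
\end{thebibliography}

\end{document}
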